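# One harmonic envelope suffices: a short proof of Moriarty's theorem on multidimensional optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriarty proved that the iterated harmonic envelopes of a suitable superharmonic majorant of the gain converge uniformly to the value function of a multidimensional optimal stopping problem. We show that the first envelope already equals the value function. This gives a short, self-contained proof of the whole theorem in its original generality: general diffusions, with or without discounting, on a bounded domain or on the whole space.

## 1. Introduction

### 1.1 Setting

We follow [1]. Let $d\ge2$ and $\beta\ge0$. Let $Y$ be the coordinate process on $C([0,\infty);\mathbb R^d)$, with its usual augmented filtration. Let $(\mathbb P^z)_{z\in\mathbb R^d}$ be a Borel family of laws with $\mathbb P^z(Y_0=z)=1$, and put $P_t(z,\cdot)=\mathbb P^z(Y_t\in\cdot)$. For an open set $O$ let
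$$T_O=\inf\{t\ge0:Y_t\notin O\},\qquad T_O^+=\inf\{t>0:Y_t\notin O\}.$$
We write $\|\cdot\|$ for the supremum norm, $B(y,r)$ for a closed ball, and $\|\mu\|_{TV}=\sup_{|f|\le1}|\int f\,d\mu|$.

The domain $\Lambda$ and the gain $g$ are of one of two kinds.

* **(a)** $\Lambda$ is bounded and open, $T_\Lambda^+=0$ almost surely from every point of $\partial\Lambda$, and $g\in C(\overline\Lambda)$.
* **(b)** $\Lambda=\mathbb R^d$, and $g\ge0$ is continuous and vanishes at infinity.

Put $\zeta=T_\Lambda$. A stopping time $\tau$ is *admissible* if $\tau\le\zeta$. Its *value* at $x\in\overline\Lambda$ is $\mathbb E^x[e^{-\beta\tau}g(Y_\tau);\tau<\infty]$. The *value function* $V(x)$ is the supremum of these values.

Of the assumptions (P1)–(P7) in [1], we use only the following parts, and we assume them throughout.

* **(P1)** The family $(\mathbb P^z)$ is strong Markov.
* **(P3)** For each $t>0$, the map $z\mapsto P_t(z,\cdot)$ is continuous in total variation.
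* **(P4)** For each $r>0$, $\mathbb P^z(\sup_{s\le t}|Y_s-z|\ge r)\to0$ as $t\downarrow0$, uniformly for $z$ in bounded sets. For each bounded open $O$, $\sup_z\mathbb E^zT_O^+<\infty$.
* **(P5)** Points are polar: $\mathbb P^z(Y_t=y\text{ for some }t<\zeta)=0$ for $y\in\Lambda$ and $z\in\overline\Lambda\setminus\{y\}$.

For a bounded Borel function $u$ on $\overline\Lambda$ put
$$M^u_t=e^{-\beta(t\wedge\zeta)}\,u(Y_{t\wedge\zeta}),\qquad 0\le t\le\infty .$$
In setting (a), $\zeta<\infty$ almost surely by (P4). In setting (b) we set $M^u_\infty=0$. Thus $V(x)=\sup_\tau\mathbb E^xM^g_\tau$, where the supremum is over all stopping times.

A *ceiling* is a continuous function $C\ge g$ on $\overline\Lambda$ such that $(M^C_t)_{t<\infty}$ is a supermartingale from every starting point, with $C=g$ on $\partial\Lambda$ in (a) and $C\to0$ at infinity in (b). Put $A_C=\{C>g\}$. For a bounded open set $\gamma\subset A_C$, possibly empty, the *harmonic replacement* of $C$ on $\gamma$ is
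$$C_\gamma(z)=\mathbb E^z\big[e^{-\beta T_\gamma^+}C(Y_{T_\gamma^+})\big]=\mathbb E^zM^C_{T_\gamma^+},\qquad z\in\overline\Lambda .$$
The second equality holds because $T_\gamma^+\le T_\Lambda^+=\zeta$ almost surely. The *envelope* of $C$ is
$$\mathcal E[C]=\inf\{C_\gamma:\ \gamma\subset A_C\text{ bounded and open},\ C_\gamma\ge g\text{ on }\overline\Lambda\}.$$

Given a ceiling $w_0$, let $w_n=\mathcal E[w_{n-1}]$ and $w_\infty=\lim_n w_n$. Let $\tau_n=T_{\{w_n>g\}}$ for $0\le n\le\infty$, and call its value $\overline w_n$. Given $\varepsilon>0$, let $\sigma_n=T_{\{w_n>g+\varepsilon\}}$, and call its value $v_n$.

### 1.2 The known result

The following is a multidimensional analogue of the concave-majorant representation of Dynkin and Yushkevich [2].

**Theorem A** (Moriarty [1, Theorem 1]). *Let $w_0$ be a ceiling.*

1. *Each $w_n$ is a ceiling, each $\tau_n$ is admissible, and $\overline w_n\le\overline w_{n+1}\le V\le w_{n+1}\le w_n$ for $n\ge0$.*
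2. *$w_n\downarrow w_\infty=V$ uniformly on $\overline\Lambda$. In particular $\{w_\infty=g\}=\{V=g\}$. The first entry time $\tau_\infty$ into this set is optimal, that is, $\overline w_\infty=V$.*
3. *For every $\varepsilon>0$, each $\sigma_n$ is admissible, $v_n\le V$, and $\|w_n-v_n\|<2\varepsilon$ for all sufficiently large $n$.*

The only earlier proof I know is the one in [1]. It first shows that each envelope is continuous, by means of comparison, monotonicity, truncation, slack and fattening lemmas. It then shows that the limit is continuous by a lifted Poisson inequality, and that it is harmonic off the contact set by a Perron argument. A verification lemma finally identifies the limit with $V$. This takes nine lemmas and two propositions, besides auxiliary lemmas on the process.

### 1.3 What is new

**Theorem B.** *For every ceiling $C$, we have $\mathcal E[C]=V$ on $\overline\Lambda$.*

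So $w_1=w_2=\dots=V$. There are no intermediate envelopes whose continuity must be proved, and there is no limit to analyse. Theorem A reduces to classical facts about $V$, and its third part improves to $\|w_n-v_n\|\le\varepsilon$ for every $n\ge1$.

The whole argument, including those classical facts, needs four lemmas. It uses no result from [1]. Nor does it use the assumptions made there on continuity of martingales (P2), correctors (P6) or decay at infinity (P7). We take for granted only basic measure theory, optional sampling, supermartingale convergence and finite-horizon backward induction.

**The idea.** A superharmonic function lying below $C$ is nearly a harmonic function plus a potential. We move the mass of that potential onto finitely many tiny balls, which changes the potential little in $L^1$. The resulting function $u$ is harmonic off the balls, and paths rarely hit them. Hence the replacement of $C$ on $\{u<C\}$ is close in $L^1$ to the original function. We apply this to $\min(C,V+\varepsilon)$. A replacement dominates its own averages, so closeness in $L^1$ is enough to keep it above $g$ at every point.

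**Credit.** Lemma 1 is a standard strong Feller argument, and Lemma 2 is classical optimal stopping theory [3, 4]. Approximating excessive functions by potentials goes back to Hunt; see [5, Chapter II]. Cutting along $\{u<C\}$, and using polarity to neglect small balls, are ideas used in [1]. That many small holes can imitate a diffuse effect is well known in homogenisation [6–9], and it underlies the density theorems of Hansen and Netuka for harmonic measures [10]. Lemma 4 is an elementary statement of this type. No result of [5–10] is used.

## 2. The value function

From now on a ceiling $C$ is fixed.

The processes $M^C$ and $M^g$ are bounded and almost surely continuous on $[0,\infty]$. Only continuity at $t=\infty$ in setting (b) needs an argument. There the bounded supermartingale $M^C$ converges almost surely. It tends to $0$ along the exit times from growing balls, which are finite by (P4) and tend to infinity. So its limit is $0$, and the same holds for $M^g$ because $0\le M^g\le M^C$.

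Optional sampling therefore gives, for $C$ or any other ceiling,
$$\mathbb E^zM^C_\tau\le \mathbb E^zM^C_\sigma\qquad\text{for all stopping times }\sigma\le\tau\le\infty. \tag{1}$$
In particular $g\le V\le C$.

If $u$ is $g$ or a ceiling, then $u$ is bounded and uniformly continuous. So (P4) gives
$$\mathbb E^z\sup_{s\le t}|M^u_s-u(z)|\to0\quad\text{as }t\downarrow0,\text{ uniformly for $z$ in bounded sets.} \tag{2}$$

**Lemma 1.** *Let $G\subset\Lambda$ be open, and let $u$ be bounded and Borel on $\overline\Lambda$. Suppose that $\mathbb E^zM^u_{t\wedge T_G}\to u(z)$ as $t\downarrow0$, locally uniformly in $G$. Then $u$ is continuous in $G$.*

*Proof.* Extend $u$ by zero. The function $z\mapsto e^{-\beta t}\mathbb E^zu(Y_t)$ is continuous by (P3). It differs from $\mathbb E^zM^u_{t\wedge T_G}$ by at most $2\|u\|\,\mathbb P^z(T_G\le t)$, which tends to $0$ locally uniformly in $G$ by (P4). So $u$ is a locally uniform limit of continuous functions in $G$. ∎

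**Lemma 2.** *$V$ is a ceiling. For each $\varepsilon\ge0$, the time $\rho_\varepsilon=T_{\{V>g+\varepsilon\}}$ has value at least $V-\varepsilon$.*

*Proof.* For $k\ge1$ let $I_k=\{j2^{-k}:0\le j\le k2^k\}$. Let $V_k$ be the Borel function obtained from $g$ by applying $k2^k$ times the map
$$u\mapsto\max\big(g,\ \mathbb E^{\,\cdot}M^u_{2^{-k}}\big).$$
Backward induction [3, Section 1] and the Markov property give, for every $t\ge0$,
$$\sup\{\mathbb E^xM^g_\tau:\ \tau\text{ a stopping time with values in }t+I_k\}=\mathbb E^xM^{V_k}_t .$$
Every stopping time $\tau\ge t$ is a limit of such times as $k\to\infty$: round it up to the grid and cap it at $t+k$. Since $M^g$ is bounded and continuous on $[0,\infty]$, the left side increases to $\sup_{\tau\ge t}\mathbb E^xM^g_\tau$. Taking $t=0$ shows that $V_k\uparrow V$. Hence $V$ is Borel and
$$\mathbb E^xM^V_t=\sup_{\tau\ge t}\mathbb E^xM^g_\tau .$$
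Comparing an arbitrary stopping time $\tau$ with $\tau\vee t$, we obtain
$$0\le V(x)-\mathbb E^xM^V_t\le2\,\mathbb E^x\sup_{s\le t}|M^g_s-g(x)| .$$
By the first inequality and the Markov property, $M^V$ is a supermartingale. By both inequalities, (2) and Lemma 1, $V$ is continuous in $\Lambda$. The bounds $g\le V\le C$ give continuity and the required values at $\partial\Lambda$ in (a), and decay at infinity in (b). So $V$ is a ceiling.

Now let $\varepsilon>0$, $\rho=\rho_\varepsilon$ and $c=2\|V\|/\varepsilon$. For every stopping time $\tau$,
$$M^V_{\tau\wedge\rho}-M^V_\rho\le c\,(M^V_\tau-M^g_\tau).$$
Indeed, on $\{\tau\ge\rho\}$ the left side is zero and the right side is nonnegative. On $\{\tau<\rho\}$ the number $2\|V\|e^{-\beta\tau}$ lies between the two sides. Taking expectations and using (1) for $V$, we get
$$\mathbb E^xM^g_\tau\le\mathbb E^xM^V_\tau\le\mathbb E^xM^V_{\tau\wedge\rho}\le\mathbb E^xM^V_\rho+c\,\big(V(x)-\mathbb E^xM^g_\tau\big).$$
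Letting $\mathbb E^xM^g_\tau$ approach $V(x)$ gives $V(x)\le\mathbb E^xM^V_\rho\le\mathbb E^xM^g_\rho+\varepsilon$.

Finally, $\rho_\varepsilon\uparrow\rho_0$ as $\varepsilon\downarrow0$, by continuity of $V-g$ and of the paths. Bounded convergence gives the case $\varepsilon=0$. ∎

## 3. Approximation by harmonic replacements

For a bounded open set $O\subset\Lambda$ put
$$H_O(z)=\mathbb E^zM^C_{T_O},\qquad z\in\overline\Lambda .$$
Then $|H_O|\le\|C\|$, and $H_O=C$ off $O$.

Let $D\subset\Lambda$ be bounded and open. The *potential* of a bounded Borel function $f$ on $D$ is
$$Uf(z)=\int_Df(y)\,U(z,dy)=\mathbb E^z\int_0^{T_D}e^{-\beta s}f(Y_s)\,ds .$$
It is bounded by (P4), and it vanishes off $D$. By the strong Markov property, both $u=Uf$ and $u=H_D+Uf$ satisfy
$$u(z)=\mathbb E^z\Big[M^u_\sigma+\int_0^\sigma e^{-\beta s}f(Y_s)\,ds\Big]\qquad\text{for stopping times }\sigma\le T_D. \tag{3}$$
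Taking $\sigma=t\wedge T_D$ and applying Lemma 1 shows that both functions are continuous in $D$.

For a finite Borel measure $\lambda$ on $D$, write $\|\cdot\|_\lambda$ for the norm of $L^1(\lambda)$. For a compact set $K$, let
$$q_K(z)=\mathbb P^z(Y_t\in K\text{ for some }t<T_D).$$

**Lemma 3 (concentrating a potential).** *Let $f\ge0$ be bounded and Borel on $D$, let $\lambda$ be a finite Borel measure on $D$, and let $\eta>0$. There are a compact set $K$ and a bounded Borel function $F\ge0$ on $D$, vanishing off $K$, such that*
$$\|UF-Uf\|_\lambda<\eta\qquad\text{and}\qquad\|q_K\|_\lambda<\eta .$$

*Proof.* Adding Lebesgue measure on $D$ to $\lambda$ only strengthens the claim. So assume that $\lambda$ charges every nonempty open subset of $D$. Let $m$ be the finite measure $\int\lambda(dz)\,U(z,\cdot)$. Then $\|U\psi\|_\lambda=\int\psi\,dm$ for bounded Borel $\psi\ge0$.

Continuity of potentials has two consequences.

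* The measure $m$ has no atoms. Indeed, $U1_{\{y\}}$ vanishes off $y$ by (P5), hence also at $y$.
* We have $U(z,\cdot)\ll m$ for every $z$. Indeed, if $m(E)=0$, then $U1_E$ vanishes $\lambda$-almost everywhere, hence everywhere.

By the second fact and Fubini's theorem, the finite measure $\lambda(dz)\,U(z,dy)$ is absolutely continuous with respect to $\lambda\otimes m$. Let $\kappa\ge0$ be a Borel density. For each bounded Borel $\psi$,
$$U\psi=\int\kappa(\cdot,y)\,\psi(y)\,m(dy)\qquad\lambda\text{-almost everywhere.}$$
After changing $\kappa$ for an $m$-null set of $y$, we have $\kappa(\cdot,y)\in L^1(\lambda)$ for all $y$.

Choose $\delta>0$ with $\delta\,(1+2\int f\,dm)<\eta$, and choose a dense sequence $(\phi_j)$ in $L^1(\lambda)$. Let $D_j$ be the set of $y$ for which $j$ is the first index with $\|\kappa(\cdot,y)-\phi_j\|_\lambda<\delta$. These sets form a Borel partition of $D$. Put $a_j=\int_{D_j}f\,dm$. By Fubini's theorem,
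$$\|U\psi-a_j\phi_j\|_\lambda\le\delta a_j\quad\text{whenever $\psi\ge0$ is bounded, vanishes off $D_j$, and }\textstyle\int\psi\,dm=a_j. \tag{4}$$
In words, it hardly matters where in $D_j$ the mass $a_j$ is placed.

Choose a finite set $J$ of indices such that $a_j>0$ for $j\in J$ and $\sum_{j\notin J}a_j<\delta$. For each $j\in J$ choose a point $y_j\in D_j$ that lies in the support of $m|_{D_j}$ and is not an atom of $\lambda$. Since $m$ has no atoms, $m$-almost every point of $D_j$ will do. For $r>0$ put
$$K=\bigcup_{j\in J}B(y_j,r),\qquad F=\sum_{j\in J}a_j\,\frac{1_{D_j\cap B(y_j,r)}}{m\big(D_j\cap B(y_j,r)\big)} .$$
Apply (4) to $f1_{D_j}$ and to the $j$th term of $F$. For every $r$ this gives
$$\|UF-Uf\|_\lambda\le2\delta\sum_{j\in J}a_j+\sum_{j\notin J}a_j<\eta .$$

Now let $r\downarrow0$. Almost surely $T_D<\infty$, so $Y([0,T_D])$ is compact. If this set meets $K$ for every $r$, it contains some $y_j$. That point is visited before time $T_D\le\zeta$, because $Y_{T_D}\notin D$. By (P5), therefore, $q_K(z)\to0$ for every $z\in D$ outside the $\lambda$-null set $\{y_j:j\in J\}$. Bounded convergence gives $\|q_K\|_\lambda<\eta$ for small $r$. ∎

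**Lemma 4.** *Let $W\le C$ be a ceiling such that $D=\{W<C\}$ is bounded. For every finite Borel measure $\lambda$ on $D$ and every $\eta>0$, there is an open set $O\subset D$ with $\|H_O-W\|_\lambda<\eta$.*

*Proof.* We first show that $p=W-H_D$ is nearly a potential. Consider the semigroup
$$Q_s\psi(z)=\mathbb E^z[e^{-\beta s}\psi(Y_s);\,s<T_D],$$
for which $U=\int_0^\infty Q_s\,ds$. Since $p$ vanishes off $D$, (3) with $f=0$ gives
$$Q_sp(z)=\mathbb E^zM^p_{s\wedge T_D}=\mathbb E^zM^W_{s\wedge T_D}-H_D(z).$$
Hence $Q_sp\le p$, and $Q_sp\to p$ boundedly as $s\downarrow0$. For $h>0$ the function $f=(p-Q_hp)/h$ is therefore bounded and nonnegative, and
$$Uf=\frac1h\int_0^hQ_sp\,ds\ \longrightarrow\ p\quad\text{in }L^1(\lambda)\text{ as }h\downarrow0 .$$
Fix a small $h$, apply Lemma 3 to $f$ with a small tolerance, and put $u=H_D+UF$. As $u-W=UF-p$, we can arrange that
$$\|u-W\|_\lambda+2\|C\|\,\|q_K\|_\lambda<\eta .$$

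Let $O=\{z\in D:u(z)<C(z)\}$. This set is open because $u$ is continuous in $D$. It suffices to prove that
$$|H_O-W|\le|u-W|+2\|C\|\,q_K\qquad\text{on }D. \tag{5}$$

On $D\setminus O$ we have $W\le C=H_O\le u$, so (5) holds there.

Let $z\in O$. On $\partial O$ we have $u=C$: at points of $D$ by continuity, and at other points because $UF=0$ and $H_D=C$ off $D$. This gives the first of the identities
$$H_O(z)=\mathbb E^zM^u_{T_O},\qquad u(z)=\mathbb E^zM^u_{T_{O\setminus K}} .$$
The second is (3), since $F$ vanishes off $K$. The two stopping times differ with probability at most $q_K(z)$. At both times the path lies in $\overline O$, where $-\|C\|\le H_D\le u\le C$. Thus $|H_O(z)-u(z)|\le2\|C\|\,q_K(z)$, and (5) follows. ∎

## 4. Proofs of the theorems

### Proof of Theorem B

*The inequality $\mathcal E[C]\ge V$.* Suppose that $C_\gamma\ge g$, and let $\sigma$ be admissible. The stopping time $\sigma'=\inf\{s>\sigma:Y_s\notin\gamma\}$ is at least $T_\gamma^+$. By the strong Markov property and (1),
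$$\mathbb E^xM^g_\sigma\le\mathbb E^xM^{C_\gamma}_\sigma=\mathbb E^xM^C_{\sigma'}\le\mathbb E^xM^C_{T_\gamma^+}=C_\gamma(x).$$
Take the supremum over $\sigma$ and the infimum over $\gamma$.

*The inequality $\mathcal E[C]\le V$.* Fix $x\in\overline\Lambda$ and $\varepsilon>0$, and put
$$W=\min(C,V+\varepsilon),\qquad D=\{W<C\}=\{C>V+\varepsilon\}.$$
By Lemma 2, $W$ is continuous, and $M^W$ is the minimum of the supermartingales $M^C_t$ and $M^V_t+\varepsilon e^{-\beta(t\wedge\zeta)}$. Since also $g\le W\le C$, the function $W$ is a ceiling. The set $D$ is open and contained in $A_C$. It is bounded, in setting (b) because $V\ge0$ and $C$ vanishes at infinity.

If $x\notin D$, then $\mathcal E[C](x)\le C_\emptyset(x)=C(x)\le V(x)+\varepsilon$. So let $x\in D$.

On $\overline D$ we have $W=V+\varepsilon\ge g+\varepsilon$. By (2) there is $t>0$ such that
$$\mathbb E^zM^W_t\ge g(z)+\varepsilon/2\qquad\text{for all }z\in\overline D. \tag{6}$$
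Put $L=\|C\|+\|W\|$ and $\eta=\varepsilon/(2+2L)$. By (P3) and compactness, there are points $z_1,\dots,z_N$ such that each $P_t(z,\cdot)$ with $z\in\overline D$ is within $\eta$ in total variation of some $P_t(z_i,\cdot)$. Apply Lemma 4 with this $\eta$ and with
$$\lambda=\Big(\delta_x+\sum_{i=1}^NP_t(z_i,\cdot)\Big)\Big|_D .$$
We obtain an open set $O\subset D$ such that $\Delta=|H_O-W|$ satisfies $\|\Delta\|_\lambda<\eta$. The function $\Delta$ is at most $L$ and vanishes off $D$; extend it by zero to $\mathbb R^d$. For every $z\in\overline D$ and a suitable $i$,
$$\mathbb E^zM^\Delta_t\le\mathbb E^z\Delta(Y_t)\le\mathbb E^{z_i}\Delta(Y_t)+L\eta\le(1+L)\eta=\varepsilon/2. \tag{7}$$

We claim that $C_O\ge g$ everywhere. Off $\overline D$ we have $C_O=C\ge g$. Let $z\in\overline D$. Since $t>0$, the time $\theta=\inf\{s\ge t:Y_s\notin O\}$ is at least $T_O^+$. By (1), the Markov property at time $t$, (6) and (7),
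$$C_O(z)\ge\mathbb E^zM^C_\theta=\mathbb E^zM^{H_O}_t\ge\mathbb E^zM^W_t-\mathbb E^zM^\Delta_t\ge g(z).$$
This proves the claim, so $C_O$ is one of the functions in the infimum defining $\mathcal E[C]$.

Finally, $C_O\le H_O$ by (1), and $\Delta(x)\le\|\Delta\|_\lambda<\eta$. Hence
$$\mathcal E[C](x)\le C_O(x)\le H_O(x)\le W(x)+\eta\le V(x)+2\varepsilon .$$
As $\varepsilon$ was arbitrary, $\mathcal E[C](x)\le V(x)$. ∎

### Proof of Theorem A

Theorem B gives $w_1=V$, which is a ceiling by Lemma 2. By induction, $w_n=V\le w_0$ for $1\le n\le\infty$.

Each $\tau_n$ and $\sigma_n$ is the exit time from an open subset of $\Lambda$. So each is admissible and has value at most $V$. This includes the case $n=0$.

For $n\ge1$ we have $\tau_n=\rho_0$ and $\sigma_n=\rho_\varepsilon$. Lemma 2 now gives
$$\overline w_0\ \le\ \overline w_1=\overline w_2=\dots=\overline w_\infty\ =\ V\ =\ w_\infty=\dots=w_2=w_1\ \le\ w_0$$
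and
$$0\le w_n-v_n\le\varepsilon<2\varepsilon\qquad\text{for all }n\ge1 .$$
This proves all three parts. ∎

**Remark.** Theorem B concerns the exact infimum over all the open sets allowed in [1]. The nearly optimal sets in the proof are built from $V$ itself, so the proof is not an algorithm for finding them. Iteration may still be useful when each step is restricted to a smaller family of sets.

## References

1. J. Moriarty, *Iterated harmonic envelopes for multidimensional optimal stopping*, arXiv:2505.09725, version dated 25 November 2026.
2. E. B. Dynkin and A. A. Yushkevich, *Markov Processes: Theorems and Problems*, Plenum Press, 1969.
3. G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.
4. A. N. Shiryaev, *Optimal Stopping Rules*, Springer, 1978.
5. R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
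6. D. Cioranescu and F. Murat, *Un terme étrange venu d'ailleurs*, in Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar, Vol. II, Pitman, 1982.
7. J. R. Baxter, R. V. Chacon and N. C. Jain, *Weak limits of stopped diffusions*, Trans. Amer. Math. Soc. 293 (1986), 767–792.
8. G. Dal Maso and U. Mosco, *Wiener's criterion and Γ-convergence*, Appl. Math. Optim. 15 (1987), 15–63.
9. J. R. Baxter and M. Nielsen Hernandez, *Stopping time convergence for processes associated with Dirichlet forms*, arXiv:1705.09876.
10. W. Hansen and I. Netuka, *Convexity properties of harmonic measures*, Adv. Math. 218 (2008), 1181–1223.
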